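# A Short Proof of the $(1+e^{-1})$ Bound for Stochastic Extensible Bin Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *stochastic extensible bin packing problem* (SEBP), $n$ items of independent random sizes are distributed over $m$ unit bins, and a bin costs the maximum of its load and $1$. Sagnol and Schmidt genannt Waldschmidt proved that the fixed assignment version of the LEPT rule is within a factor $1+e^{-1}$ of the best adaptive policy, for arbitrary distributions with finite mean.

We derive this theorem from one inequality on the idle time of a single bin. The proof is self-contained and treats bounded and unbounded sizes together. It never uses the order of the items, so the guarantee also holds for greedy assignment in any order. We include a short proof that the constant is optimal.

## 1 Stochastic Extensible Bin Packing

An instance of *extensible bin packing* (EBP) consists of $n$ items and $m$ bins of size one. Each bin is paid for in full and may be overfilled, at a charge equal to the overflow. We use the language of scheduling and speak of jobs and machines. A standard application is the planning of surgeries [3], where the machines are operating rooms and overflow is overtime. Durations are uncertain there, yet rooms are usually assigned in advance. This raises the question of how much is lost by not adapting the assignment.

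**Related work.** For deterministic EBP, Dell'Olmo, Kellerer, Speranza and Tuza [1] showed that the longest processing time first rule has ratio $\frac{13}{12}$. Palma Foster, Schewior and Soto [7] recently recovered this bound through a configuration LP. List scheduling in arbitrary order has ratio $\frac54$ when every job fits in a bin [2].

For the stochastic problem, Sagnol, Schmidt genannt Waldschmidt and Tesch [10] obtained the ratio $1+e^{-1}$ for *short* jobs, whose processing times are at most $1$ almost surely. Sagnol and Schmidt genannt Waldschmidt [8, Theorem 4.8] removed this restriction. Guarantees for particular classes of distributions are given in [8, 9].

To our knowledge, the proof in [8] is the simplest available for the general case. It bounds the load of a machine in terms of its number of jobs, applies Schur-concavity, and proves by a power series that $y\mapsto(1-y)^{1+\ell/y}$ is convex. For long jobs it then sorts the machines into three types, modifies the instance, bounds two auxiliary optimization problems, and distinguishes cases at the positive root of $e^r=1+r+r^2$. Lemma 2.3 below replaces all of these steps.

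Several ingredients are taken from earlier work, and we reprove each of them.

- The split of each job at $1$, the lower bound of Lemma 2.2, the product bound in (2), and the use of the minimum expected load $\ell$ come from [8, 10]. Splitting jobs at a threshold is also familiar from stochastic load balancing [5].
- For short jobs in LEPT order, the inequality of Lemma 2.3 is implicit in the proof of [8, Theorem 3.7].
- Looking at the last job of a machine is Graham's argument for list scheduling [4].
- The Bernoulli instances of Section 3 are those of [8, Theorem 5.1].

What is new is the direct proof of Lemma 2.3, and its additive term $\beta_i/e$, which accounts for long jobs one machine at a time.

**Stochastic scheduling.** Let $\mathcal M=\{1,\dots,m\}$ be the machines and $\mathcal J=\{1,\dots,n\}$ the jobs. The processing times $\boldsymbol P=(P_1,\dots,P_n)$ are independent and nonnegative, with finite means. A feasible schedule gives each job a machine and a nonnegative starting time, so that jobs run without interruption and do not overlap on a machine. A *policy* builds such a schedule over time, using only the distributions and what it has observed so far; see [6] for a formal treatment.

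The *workload* $X_i$ of machine $i$ is the completion time of its last job, or $0$ if it has none. The expected cost of a policy $\Pi$ is
$$\Phi(\Pi):=\mathbb E\Big[\sum_{i\in\mathcal M}\max(X_i,1)\Big].$$

**Classes of scheduling policies.** We write $\mathcal P$ for the class of all policies. The subclass $\mathcal F$ consists of the *fixed assignment policies*. These choose a partition $J_1,\dots,J_m$ of the jobs beforehand and run each machine without gaps, so that $X_i=\sum_{j\in J_i}P_j$.

**Greedy and LEPT policies.** The *expected load* of a machine is the sum of $\mathbb E[P_j]$ over the jobs assigned to it. We call $\Pi\in\mathcal F$ *greedy* if it arises by taking the jobs in some order and giving each to a machine whose current expected load is smallest. Ties may be broken arbitrarily. The policy $\mathrm{LEPT}_{\mathcal F}$ (longest expected processing time first) is the greedy policy for a nonincreasing order of the $\mathbb E[P_j]$.

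**Performance ratios.** For a class $\mathcal C$, let $OPT_{\mathcal C}:=\inf_{\Pi\in\mathcal C}\Phi(\Pi)$. Let $OPT(\boldsymbol p)$ be the least cost of a feasible schedule for the realization $\boldsymbol p$. Since every policy produces a feasible schedule,
$$OPT_{\mathcal F}\ \ge\ OPT_{\mathcal P}\ \ge\ \mathbb E[OPT(\boldsymbol P)].$$
The *price of fixed assignments*, $\operatorname{PoFA}$, is the supremum of $OPT_{\mathcal F}/OPT_{\mathcal P}$ over all instances.

**Organization and Main results.** Section 2 proves that every greedy policy, and in particular $\mathrm{LEPT}_{\mathcal F}$, costs at most $(1+e^{-1})\,\mathbb E[OPT(\boldsymbol P)]$. Section 3 adds the matching lower bound, which gives $\operatorname{PoFA}=1+e^{-1}$.

## 2 Approximation ratio of greedy policies

Throughout this section, we fix an instance and a greedy policy $\Pi$ with partition $J_1,\dots,J_m$.

**Notation 2.1.** Put $z^+:=\max(z,0)$. Split each job as $P_j=P_j'+P_j''$, where $P_j':=\min(P_j,1)$ and $P_j'':=(P_j-1)^+$, and let $q_j:=\mathbb E[P_j']\in[0,1]$. Define
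$$\alpha_i:=\sum_{j\in J_i}q_j,\qquad \beta_i:=\sum_{j\in J_i}\mathbb E[P_j''],\qquad \alpha:=\sum_{i\in\mathcal M}\alpha_i,\qquad \beta:=\sum_{i\in\mathcal M}\beta_i .$$
Machine $i$ thus has expected load $\alpha_i+\beta_i$. Let $\ell:=\min_{i}(\alpha_i+\beta_i)$.

The first lemma says that no schedule can avoid paying for the excess $\beta$.

**Lemma 2.2.** *We have $\mathbb E[OPT(\boldsymbol P)]\ge\max(\alpha,m)+\beta$.*

*Proof.* Fix a realization $\boldsymbol p$ and a feasible schedule. A machine that processes the set of jobs $I$ costs at least
$$\max\Big(\sum_{j\in I}p_j,\,1\Big)=\max\Big(\sum_{j\in I}p_j',\,1\Big)+\sum_{j\in I}p_j''.$$
This identity is trivial if $p_j\le1$ for all $j\in I$. Otherwise $\sum_{j\in I}p_j'\ge1$, and both sides equal $\sum_{j\in I}p_j$. Adding over the machines gives
$$OPT(\boldsymbol p)\ \ge\ \max\Big(\sum_{j\in\mathcal J}p_j',\,m\Big)+\sum_{j\in\mathcal J}p_j''.$$
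Now take expectations and use $\mathbb E[\max(Z,m)]\ge\max(\mathbb E[Z],m)$. ∎

The second lemma bounds the expected idle time of a machine under $\Pi$. The bound is affine in $(\alpha_i,\beta_i)$, with the same coefficients for all machines, so it can simply be summed.

**Lemma 2.3.** *Every machine $i$ satisfies*
$$\mathbb E\big[(1-X_i)^+\big]\ \le\ (1+\ell-\alpha_i)\,e^{-\ell}+\frac{\beta_i}{e}.$$

*Proof.* If $J_i=\emptyset$, then $\ell=\alpha_i=\beta_i=0$ and both sides equal $1$. Otherwise, let $k$ be the last job assigned to $i$, and put $y:=\alpha_i-q_k$. Just before it received $k$, machine $i$ had the smallest expected load, and expected loads never decrease. Hence
$$0\ \le\ y\ \le\sum_{j\in J_i\setminus\{k\}}\mathbb E[P_j]\ \le\ \ell\ \le\ \alpha_i+\beta_i. \tag{1}$$

Let $g(t):=(1+t-\alpha_i)e^{-t}$. For numbers $a_j\in[0,1]$ we have $(1-\sum_j a_j)^+\le\prod_j(1-a_j)$, by the union bound for independent events of probabilities $a_j$. Apply this with $a_j=P_j'$, then use independence, and bound $1-q_j\le e^{-q_j}$ for every $j\ne k$:
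$$\mathbb E\big[(1-X_i)^+\big]\le\mathbb E\Big[\prod_{j\in J_i}(1-P_j')\Big]=\prod_{j\in J_i}(1-q_j)\le(1-q_k)\,e^{-y}=g(y). \tag{2}$$

Since $g'(t)=(\alpha_i-t)e^{-t}$,
$$g(y)-g(\ell)=\int_y^{\ell}(t-\alpha_i)\,e^{-t}\,dt .$$
The integrand is nonpositive for $t\le\alpha_i$. By (1), the rest of the interval $[y,\ell]$ lies in $[\alpha_i,\alpha_i+\beta_i]$, and there the integrand is at most $te^{-t}\le e^{-1}$. Thus $g(y)\le g(\ell)+\beta_i/e$, and the claim follows from (2). ∎

The main result now follows by adding up.

**Theorem 2.4.** *Every greedy policy $\Pi$ satisfies*
$$\Phi(\Pi)\ \le\ (1+e^{-1})\big(\max(\alpha,m)+\beta\big)\ \le\ (1+e^{-1})\,\mathbb E[OPT(\boldsymbol P)]\ \le\ (1+e^{-1})\,OPT_{\mathcal P}.$$
*In particular, $\mathrm{LEPT}_{\mathcal F}$ is a $(1+e^{-1})$-approximation in the class $\mathcal P$.*

*Proof.* We have $\max(X_i,1)=X_i+(1-X_i)^+$ and $\sum_i\mathbb E[X_i]=\alpha+\beta$. Summing Lemma 2.3 over the machines therefore gives
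$$\Phi(\Pi)\ \le\ (1-e^{-\ell})\,\alpha+(1+\ell)e^{-\ell}\,m+(1+e^{-1})\,\beta. \tag{3}$$
The coefficients of $\alpha$ and $m$ are nonnegative, and their sum is $1+\ell e^{-\ell}\le1+e^{-1}$. This proves the first inequality. The second is Lemma 2.2, and the third holds because every policy produces a feasible schedule. ∎

**Remark 2.5.** The sharper estimate for short jobs in [8, Section 3] also follows. In that case $\beta=0$. With $\rho:=\alpha/m$, inequality (3) and $1+z\le e^z$ yield
$$\Phi(\Pi)\le m\big(\rho+(1+\ell-\rho)e^{-\ell}\big)\le m\,(\rho+e^{-\rho}).$$

**Remark 2.6.** Since the order of the jobs is arbitrary, Theorem 2.4 applies when jobs are presented one by one and must be assigned at once, knowing only their means.

## 3 The Price of Fixed Assignments

We next show that no fixed assignment policy has a better guarantee against $OPT_{\mathcal P}$. The result is [8, Theorem 5.1]. A variance bound takes the place of the Poisson limit used there.

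**Theorem 3.1.** $\operatorname{PoFA}=1+e^{-1}$.

*Proof.* The upper bound follows from Theorem 2.4. For the lower bound, take $m\ge2$ machines and $n=m^2$ jobs with $P_j\sim\operatorname{Bernoulli}(1/m)$. The total processing time $U:=\sum_jP_j$ has mean $m$ and variance $m-1$.

Consider a fixed assignment with $n_i$ jobs on machine $i$. Workloads are integers, so $\max(X_i,1)=X_i+\mathbf 1[X_i=0]$. The $n_i$ have average $m$, so the inequality of arithmetic and geometric means shows that the expected cost is
$$m+\sum_{i\in\mathcal M}\Big(1-\frac1m\Big)^{n_i}\ \ge\ m+m\Big(1-\frac1m\Big)^{m}.$$

Now consider the adaptive policy that starts a waiting job whenever a machine is free. If every workload is at least $1$, its cost is $U$. Otherwise some machine runs out of work before time $1$, so all jobs start before time $1$. Then no machine receives two jobs of length $1$, and the cost is $m$. Consequently,
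$$OPT_{\mathcal P}\le\mathbb E[\max(U,m)]\le m+\mathbb E\,|U-m|\le m+\sqrt m .$$
Combining the two estimates,
$$\frac{OPT_{\mathcal F}}{OPT_{\mathcal P}}\ \ge\ \frac{1+(1-1/m)^m}{1+1/\sqrt m}\ \longrightarrow\ 1+e^{-1}\qquad(m\to\infty).$$
∎

**Remark 3.2.** As in [8], a job of length $0$ is seen to complete immediately. This convention is inessential. Adding $\varepsilon>0$ to every processing time does not decrease $OPT_{\mathcal F}$, and the same two cases bound the cost of the adaptive policy by $\max(U,m)+n\varepsilon$.

## 4 Conclusion and Future work

The guarantee $1+e^{-1}$ rests on a single property of the assignment: removing one job from a nonempty machine brings its expected load down to at most $\ell$. Sorting by expected processing time plays no role in the worst case against adaptive policies.

Sorting may still matter in comparison with the best fixed assignment. There the ratio of $\mathrm{LEPT}_{\mathcal F}$ lies between $\frac43$ and $1+e^{-1}$ [8], and our argument does not narrow this gap. It would also be interesting to find an analogue of Lemma 2.3 for bins of unequal sizes, a setting proposed in [8].
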